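\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\CAlg}{\mathbf{CAlg}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cot}{Cot}

\begin{document}

\title{A Classification of Operations in Symmetric Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

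\begin{abstract}
The symmetric homology $HS_*(A)$ of an associative algebra over a field $k$
carries a Pontryagin product and, in positive characteristic, Dyer--Lashof
operations. We show that these generate all natural operations if and only if
$k$ is algebraic over $\Q$. Over every other field there are infinitely many
further operations, which lower the degree. They are parametrized by an
explicit quotient of the symmetric homology of $\THH(k)$. We determine all
multilinear operations over every field, and all operations in characteristic
zero.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the natural operations on the symmetric homology of
associative algebras over a field $k$. Ault~\cite{A2} constructed an
$E_\infty$ structure on the chains that compute $HS_*(A)$, and obtained from
it a Pontryagin product and, over $\F_p$, Dyer--Lashof operations. We prove
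that this list is complete when $k$ is algebraic over $\Q$, and for no other
field (Theorem~\ref{thm.dichotomy}). The new operations are the components
of a natural ring homomorphism
\[
  \rho\colon HS_*(A)\longrightarrow HS_*(A)\otimes\cH_*,
\]
where the graded algebra $\cH_*$ depends only on $k$. For $0\le j\le n$, the
natural $HS_0$-linear maps $HS_n\to HS_{n-j}$ form exactly the dual of
$\cH_j$. For $k=\F_p$ we find
\[
  \cH_*=H_*(\Omega^\infty S^\infty(S^2);\F_p)/(\sigma),
\]
with $\sigma$ the class of degree $2$. For instance, there is a nonzero
natural map $HS_{4p-3}(A)\to HS_0(A)$. Theorem~\ref{thm.multilinear} lists
all multilinear operations over any field, and Theorem~\ref{thm.weights}
lists all operations in characteristic zero. In characteristic $p$ it covers
the homogeneous components of weight less than $p$; we do not classify those
of weight $p$ or more.

Symmetric homology goes back to Fiedorowicz and Loday~\cite{FL} and was
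developed in~\cite{AF,A1,A2}. Berest and Ramadoss~\cite{BR1} identified it
with derived abelianization in characteristic zero. Angelini-Knoll, Chan,
Gerhardt, Merling and P\'eroux~\cite{ACGMP} showed that its topological
version is the free $E_\infty$ ring on an $E_1$ ring. Berest and
Ramadoss~\cite{BR2} then proved the corresponding statement for Ault's
$E_\infty$ structure and settled two conjectures from~\cite{AF} over all
rings. These results are our starting point. They do not determine the
operations, since an operation only has to commute with those $E_\infty$ maps
that come from maps of algebras. For Hochschild homology, related
classifications were made at the level of chains by Wahl~\cite{W} and
Klamt~\cite{Kl}, and at the level of spectra by Ramzi~\cite{R}. Here an
operation is defined only on homology groups, with no lift to chains assumed.

The main step is Proposition~\ref{prop.THH}, which kills reduced topological
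Hochschild classes, up to a harmless factor, by enlarging the algebra. It was
suggested by Gabber's nonreduced formally unramified algebra (see~\cite{MS},
and~\cite{Mao} for recent examples with vanishing cotangent complex). Its
proof uses the description of $\THH$ due to Pirashvili and
Waldhausen~\cite{PW} and Dundas and McCarthy~\cite{DM}. We also need an
analog for algebras of the Kan--Thurston theorem~\cite{KT}, which we prove
using the derived quotients of~\cite{BCL}.

\subsection{Symmetric Homology and Its Operations}

Let $\Delta S_+$ be the category of finite sets and maps equipped with a total
order on each fiber. A unital associative $k$-algebra $A$ defines a functor
$B^{sym_+}A\colon I\mapsto A^{\otimes I}$ on $\Delta S_+$, and
\[
  HS_*(A)=\mathrm{Tor}_*^{\Delta S_+}(\underline{k},B^{sym_+}A).
\]
In degree zero this is the commutative algebra $A/([A,A])$. An
\emph{operation} of type $(n_1,\dots,n_r;m)$ is a natural transformation of
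set-valued functors of $A$,
\[
  \theta\colon HS_{n_1}(A)\times\dots\times HS_{n_r}(A)\longrightarrow HS_m(A).
\]
It is \emph{multilinear} if it is $HS_0(A)$-linear in each variable.

Let $\E(x_1,\dots,x_r)$ be the free $E_\infty$ algebra over $k$ on classes of
degrees $n_1,\dots,n_r$. Each element of $\pi_m\E(x_1,\dots,x_r)$ defines an
operation, which we call a \emph{power operation}. These are the operations
that Ault's theorem provides. They are the polynomials in the $x_i$ and, in
positive characteristic, in their iterated Dyer--Lashof
operations~\cite[Ch.~I]{CLM}.

\section{Preliminaries}

\subsection{Notational Conventions}

Throughout, $k$ is a field, $\otimes$ means $\otimes_k$, and $\Sph$ is the
sphere spectrum. We work with $\infty$-categories as in~\cite{HA}. Thus
colimits and relative tensor products are derived, and $\Hom$ denotes a
mapping spectrum unless we are discussing explicit complexes. We write $\Alg$
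and $\CAlg$ for the $\infty$-categories of connective $E_1$ and $E_\infty$
algebras over $k$. The first is modeled by non-negatively graded dg algebras.
Forgetful functors are omitted from the notation.

\subsection{The Functor $L$}

Let $L\colon\Alg\to\CAlg$ be left adjoint to the forgetful functor, with unit
$\eta\colon A\to LA$ and counit $\epsilon\colon LB\to B$.

\begin{theorem}[{\cite[Thm.~3.2.1]{ACGMP}, \cite[Thms.~1.1, 1.3, 1.6]{BR2}}]
For an ordinary $k$-algebra $A$, Ault's $E_\infty$ algebra is naturally
equivalent to $LA$.
\end{theorem}

We therefore put $HS_*(A)=\pi_*LA$ for all $A\in\Alg$. By its universal
property, $L$ takes free algebras to free algebras and coproducts to tensor
products, and it commutes with localization and base change. The ring
$HS_0(A)$ is the abelianization of $\pi_0A$. For $B\in\CAlg$, the map
$\epsilon$ is bijective on $\pi_0$ and split surjective on $\pi_*$.

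\subsection{A Kan--Thurston Theorem}

\begin{proposition}\label{prop.KT}
For a non-negatively graded dg algebra $A$ there are an ordinary algebra $KA$
and natural maps of dg algebras $KA\to\widetilde A\leftarrow A$. The second is
a quasi-isomorphism, and the first induces an equivalence
$LKA\simeq L\widetilde A$.
\end{proposition}

\begin{proof}
Let $W_i$ be the acyclic complex $k\to k$ in degrees $-i$ and $-i-1$. Put
$W=\bigoplus_{i\ge0}W_i$ and consider the right dg $A$-module
$G=(k\oplus W\oplus W)\otimes A$. Define
\[
  \widetilde A=\tau_{\ge0}\Hom_A(G,G),\qquad
  \Lambda=KA=\widetilde A_0=Z_0\Hom_A(G,G).
\]
Since $W$ is contractible, left multiplication $A\to\widetilde A$ is a
quasi-isomorphism.

Let $e\in\Lambda$ be the projection onto $(W\oplus W)\otimes A$. Let
$\Lambda'$ be the derived localization of $\Lambda$ at $1-e$, that is, the
universal dg algebra under $\Lambda$ in whose homology $e$ vanishes. It
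satisfies $M\otimes_\Lambda\Lambda'\simeq M$ for every $\Lambda'$-module
$M$~\cite{BCL}. The idempotent $e$ is a sum of two orthogonal idempotents of
the form $ab$ and $ba$, so it vanishes in $HS_0(\Lambda)$. Hence
$L\Lambda\simeq L\Lambda'$. As $e$ is a boundary in $\widetilde A$, there is an
induced map $\Lambda'\to\widetilde A$, and it remains to show that this is an
equivalence.

The right $\Lambda$-module $(1-e)\widetilde A=\tau_{\ge0}\Hom_A(G,A)$ is
$(1-e)\Lambda$ in degree $0$. In degree $i+1>0$ it is
\[
  \Hom_A(G,A)_{i+1}\cong Z_0\Hom_A(G,W_i\otimes A),
\]
which is a summand of $e\Lambda$. The functor $-\otimes_\Lambda\Lambda'$
annihilates $e\Lambda$, and $e\widetilde A$ is acyclic. Therefore
\[
  \Lambda'\simeq(1-e)\Lambda\otimes_\Lambda\Lambda'
  \simeq(1-e)\widetilde A\otimes_\Lambda\Lambda'\simeq\widetilde A.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor.reduce}
Every operation extends uniquely to $\Alg$. The assignment
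$\theta\mapsto\theta^\flat=\epsilon_*\theta$ is a bijection from operations of
type $(n_1,\dots,n_r;m)$ to maps
\[
  HS_{n_1}(B)\times\dots\times HS_{n_r}(B)\longrightarrow\pi_mB
\]
natural in $B\in\CAlg$. Moreover, $\theta$ is multilinear if and only if
$\theta^\flat$ is multilinear over $\pi_0B$.
\end{corollary}

\begin{proof}
An extension must be given by transporting $\theta$ along the natural ring
isomorphism $HS_*(KA)\cong HS_*(A)$, and this rule is natural. For ordinary
$A$ the isomorphism is induced by the algebra map $KA\to H_0\widetilde A=A$,
so the rule does extend $\theta$. By the triangle identities, the inverse of
$\theta\mapsto\theta^\flat$ sends $\phi$ to $\phi_{LA}\circ HS_*(\eta)$. All of
these constructions preserve multilinearity.
\end{proof}

Applying Proposition~\ref{prop.KT} to a tensor algebra gives an ordinary
algebra $A$ with $LA\simeq\E(x_1,\dots,x_r)$. So distinct elements of
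$\pi_m\E(x_1,\dots,x_r)$ define distinct operations.

\section{Negligible Classes}

\subsection{Tests}

A \emph{natural module} $M$ assigns functorially to each $B\in\CAlg$ a
$\pi_0B$-module $M(B)$. An element of $M(B)$ and its image in $M(B')$ are
denoted by the same letter.

A \emph{test} on $B$ is a map $B\to B'$ in $\CAlg$ together with an element
$t\in\pi_0B'$, such that some $B$-module map $\kappa\colon B'\to B$ has
$\kappa(t)=1$. The test \emph{kills} $x\in M(B)$ if $tx=0$ in $M(B')$. We call
$M$ \emph{negligible} if every element of every $M(B)$ is killed by some test.

Tests are stable under base change. If $(B',t)$ is a test on $B$ and
$(B'',t')$ is a test on $B'$, then $(B'',tt')$ is a test on $B$. Hence
negligible modules are closed under submodules, quotients, extensions and
direct sums. A map with negligible kernel and cokernel is a \emph{near
isomorphism}.

\begin{lemma}\label{lem.extend}
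Let $M_i\to M_i'$ be near isomorphisms for $1\le i\le r$. Every natural
multilinear map $\theta\colon\prod_iM_i(B)\to\pi_mB$ factors uniquely through
a natural multilinear map on $\prod_iM_i'(B)$.
\end{lemma}

\begin{proof}
We change one variable at a time and suppress the others. If a test kills
$x\in M(B)$, then $\theta(x)=\kappa(t\theta(x))=\kappa\theta(tx)=0$. So
$\theta$ descends to the image $M''$ of $M\to M'$. For $y\in M'(B)$, choose a
test with $ty\in M''(B')$. Any extension must send $y$ to $\kappa\theta(ty)$.

Given two choices $(B_1,t_1,\kappa_1)$ and $(B_2,t_2,\kappa_2)$, we have
\[
  t_2\theta(t_1y)=\theta(t_1t_2y)=t_1\theta(t_2y)
  \quad\text{in }\pi_m(B_1\otimes_BB_2).
\]
Applying $\kappa_1\otimes\kappa_2$ shows that the two choices give the same
value. The extension is linear because one test serves for any finite set of
elements. It is natural because tests are stable under base change.
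\end{proof}

A \emph{natural algebra} is a functor $C$ from $\CAlg$ to connective
$E_\infty$ rings, with a natural map $C(B)\to B$ that is bijective on $\pi_0$
and surjective on $\pi_1$. A \emph{$C$-module} is a functorial choice of
$C(B)$-modules $F(B)$, and its homotopy groups are natural modules. We call
$F$ negligible if they all are. A \emph{near equivalence} is a map with
negligible cofiber.

For an augmented $E_\infty$ $B$-algebra $D$, write
$\Cot D=B\otimes_D\mathbb{L}_{D/B}$, where $\mathbb{L}$ is the $E_\infty$
cotangent complex. The functor $\Cot$ preserves colimits. It computes the
derived indecomposables of the augmentation ideal $\overline D$~\cite{Ba}.
That is, $\Cot D$ is the realization of
$[q]\mapsto\mathbb{P}^{\circ q}\overline D$, where
$\mathbb{P}X=\bigoplus_{j\ge1}(X^{\otimes_Bj})_{h\Sigma_j}$.

\begin{lemma}\label{lem.formal}
Let $C$ be a natural algebra and let $F$ and $G$ be $C$-modules.
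\begin{enumerate}
\item[(a)] If $\pi_iF$ is negligible for $i<n$ and $G$ is $j$-connective, then
  $\pi_i(F\otimes_CG)$ is negligible for $i<n+j$.
\item[(b)] If $F$ is connective and $B\otimes_CF$ is negligible, then $F$ is
  negligible.
\item[(c)] Let $D\to D'$ be a map of natural algebras that are augmented
  $B$-algebras. It is a near equivalence if and only if $\Cot D\to\Cot D'$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A given class over $B$ comes from $F(B)\otimes_{C(B)}N$, for some finite
cell module $N\to G(B)$ with cells in dimensions $d\ge j$. On $B$-algebras, the
functor $B'\mapsto F(B')\otimes_{C(B)}N$ has a finite filtration with quotients
$\Sigma^dF(B')$. A composite of tests, one for each cell, kills the class.

(b) The fiber $I$ of $C\to B$ is $1$-connective. Use induction on $n$, part
(a), and the exact sequence
$\pi_n(F\otimes_CI)\to\pi_nF\to\pi_n(F\otimes_CB)$.

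(c) By (a) and (b), we may replace $D\to D'$ by $B\to B\otimes_DD'$. So assume
that $D=B$, and let $J$ be the augmentation ideal of $D'$, which is
$1$-connective. Suppose $\pi_iJ$ is negligible for $i<n$. By (a),
$\pi_i(J^{\otimes_B j})$ is negligible for $i\le n$ and $j\ge2$. The same then
holds for homotopy orbits of these tensor powers. The skeletal filtration of
$\Cot D'$ starts with $J$. Its later quotients are positive suspensions of
retracts of sums of such homotopy orbits. Hence $\pi_nJ\to\pi_n\Cot D'$ is a
near isomorphism. Induction on $n$ gives both implications.
\end{proof}

\subsection{Topological Hochschild Homology}

Let $\cF_B$ be the $\infty$-category of finitely generated free $B$-modules.
Recall that a coend over a poset $P$ is a colimit over the intervals $[p,q]$ of
$P$, ordered by reverse inclusion. The term at $[p,q]$ of
$\int^P\Hom(c_p,c_p)$ is $\Hom(c_q,c_p)$. Part (a) below is the form we need
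of the results of~\cite{PW,DM}.

\begin{lemma}\label{lem.trace}
Let $B\in\CAlg$.
\begin{enumerate}
\item[(a)] There is a natural equivalence
  $\int^{x\in\cF_B}\Hom_B(x,x)\simeq\THH(B)$. It respects multiplication by
  $\pi_0B$ and restricts to the unit on $\Hom_B(B,B)$. In particular, a functor
  $c\colon P\to\cF_B$ gives a map $\tr_c\colon\int^P\Hom_B(c_p,c_p)\to\THH(B)$.
\item[(b)] Every class in $\THH_*(B)$ is in the image of some $\tr_c$, with $P$
  a finite poset having a least element.
\item[(c)] For a map $u\colon c\to c'$ of such functors, the maps
  $g\mapsto\tr_c(gu)$ and $g\mapsto\tr_{c'}(ug)$ from
  $\int^P\Hom_B(c'_p,c_p)$ to $\THH(B)$ are homotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a bimodule $M$, the cyclic bar construction and Morita invariance give
a natural map $\int^x\Hom_B(x,x\otimes_BM)\to\THH(B;M)$. Both sides preserve
colimits in $M$, so we may take $M=B\otimes_\Sph B$. The claim is then that
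$\int^x\Hom_B(x,B)\otimes_\Sph x\to B$ is an equivalence.

The functor $F\mapsto\int^xF(x)\otimes_\Sph x$, defined on presheaves of
spectra on $\cF_B$, has a right adjoint whose values are additive presheaves.
It therefore inverts $\Sigma^\infty_+\mathrm{Map}(-,B)\to\Hom_B(-,B)$, since
both objects corepresent evaluation at $B$ on additive presheaves. The
co-Yoneda lemma now gives the claim.

(b) Every small $\infty$-category is a localization of a poset~\cite{BK}, so
choose a localization $\gamma\colon P\to\cF_B$. Restriction along $\gamma$ does
not change coends. Indeed, it suffices to check this on representable
bifunctors, where it says that $\gamma^*$ is fully faithful on presheaves. A
given class therefore comes from a finite subposet of $P$. Adjoin a least
element and send it to the zero module.

(c) View $u$ as a functor on $P\times[1]$. The coend over $P\times[1]$ is the
pushout of the maps $g\mapsto gu$ and $g\mapsto ug$.
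\end{proof}

\begin{proposition}\label{prop.THH}
The unit $B\to\THH(B)$ is a near equivalence.
\end{proposition}

\begin{proof}
Let $\omega\in\THH_n(B)$. The unit is split, so it suffices to find a test
$(B',t)$ for which $t\omega$ is in the image of $\pi_nB'$. Write
$\omega=\tr_c(f)$ as in Lemma~\ref{lem.trace}(b). We shall make
$t\cdot\mathrm{id}_c$ factor through a diagram of modules of rank one.

\emph{The diagram of rank one.}
Embed $P$ as a full subposet of some $\Z^N$, and work with $\Z^N$-graded
modules over $R=B\otimes k[s_1,\dots,s_N]$. Let $\ell_p$ be the free module on
a generator of degree $-p$. Multiplication by $s^{q-p}$ makes $\ell$ a functor
on $P$. The graded maps $\ell_p\to\ell_q$ form $R_{q-p}$, which is $B$ if
$p\le q$ and zero otherwise. Define connective graded $R$-modules
\[
  X=\int^Pc_p\otimes_B\ell_p^\vee,\qquad Y=\int^Pc_p^\vee\otimes_B\ell_p .
\]
They carry universal natural transformations
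$u\colon c\otimes_BR\to\ell\otimes_RX$ and $v\colon\ell\to c\otimes_BY$. By the
co-Yoneda lemma,
\[
  (X\otimes_RY)_0\simeq\int^{p}\!\!\int^{q}c_p\otimes_Bc_q^\vee\otimes_BR_{q-p}
  \simeq\int^Pc_q\otimes_Bc_q^\vee .
\]
Evaluation therefore gives a map $(X\otimes_RY)_0\to B$.

Let $J$ be the graded $R$-module for which graded maps $Z\to J$ correspond to
$B$-module maps $Z_0\to B$. Then $J_a=B$ for $a\le0$, and $J_a=0$ otherwise.
Multiplication by a monomial between two nonzero components of $J$ is an
equivalence. The evaluation map corresponds to a map $X\otimes_RY\to J$.

\emph{The test.}
Writing $\Sym_R$ for the free $E_\infty$ $R$-algebra, put
\[
  B'=\Sym_R(X\oplus Y)\otimes_{\Sym_R(X\otimes_RY)}\Sym_R(J).
\]
Give $X$, $Y$ and $J$ the weights $(1,0)$, $(0,1)$ and $(1,1)$. The part of
$B'$ of weight $(1,1)$ is the pushout of $X\otimes_RY\to J$ along the identity
of $X\otimes_RY$, so it is $J$. Now forget all gradings. Then $B'$ is a
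connective $B$-algebra, and $J_0=B$ is a $B$-module summand of it. If $t$ is
the generator of $J_0$, then $(B',t)$ is a test.

\emph{The trace.}
We have diagrams $c'=c\otimes_BB'$ and $\ell'=\ell\otimes_RB'$ in $\cF_{B'}$,
and maps $u\colon c'\to\ell'$ and $v\colon\ell'\to c'$. The composite $vu$ is
the $B'$-linear extension of a natural map $c\to c\otimes_BJ_0$. Thus
$vu=t\alpha$ for an endomorphism $\alpha$ of $c$. Each $\alpha_p$ is adjoint to
the evaluation $c_p\otimes_Bc_p^\vee\to B$, so $\alpha$ is an equivalence.
After replacing $u$ by $u\alpha^{-1}$ we have $vu=t\cdot\mathrm{id}$. By
Lemma~\ref{lem.trace}(c),
\[
  t\omega=\tr_{c'}(fvu)=\tr_{\ell'}(ufv).
\]
The map $\Hom_B(c_q,c_p)\to\Hom_{B'}(\ell'_q,\ell'_p)$ given by
$g\mapsto u_pgv_q$ factors, naturally in the interval $[p,q]$, through the
graded maps $\ell_q\to\ell_p\otimes_RJ$. These form $J_{p-q}$. The functor
$[p,q]\mapsto J_{p-q}$ takes every morphism to an equivalence, and the poset of
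intervals is contractible because $P$ is. So the colimit of this functor is its
value at any one interval $[p,p]$. Hence $t\omega$ comes from
$\Hom_{B'}(\ell'_p,\ell'_p)=B'$.
\end{proof}

\section{Operations within Symmetric Homology}

\subsection{A Structure Map}

For $B\in\CAlg$, regard $B\otimes_\Sph B$ and $E=B\otimes B$ as $B$-algebras
through the first factor, augmented by multiplication. Form the cofiber
sequence of augmented $E_\infty$ $B$-algebras
\begin{equation}\label{eq.cofiber}
  B\otimes_\Sph B\longrightarrow E\xrightarrow{\ j\ }
  E'=E\otimes_{B\otimes_\Sph B}B .
\end{equation}
Let $\psi_1,\psi_2\colon B\to E'$ be the restrictions of $j$ to the two
factors. These are natural maps of $k$-algebras.

Since $E=(B\otimes_\Sph B)\otimes_{k\otimes_\Sph k}k$, we have
$E'\simeq B\otimes_{k\otimes_\Sph k}k$. As maps of $E_\infty$ \emph{rings},
both $\psi_\nu$ are naturally homotopic to the inclusion of the factor $B$.
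For $B=k$ the algebra $E'$ is
\[
  T=k\otimes_{k\otimes_\Sph k}k=\THH(k).
\]
It follows that for $\nu=1$ and for $\nu=2$, the map $\psi_\nu$ and the natural
map $T\to E'$ induce an equivalence
\begin{equation}\label{eq.trivialization}
  B\otimes T\xrightarrow{\ \simeq\ }E'.
\end{equation}
We identify $E'$ with $B\otimes T$ by means of $\psi_1$. The new operations
arise because $\psi_2$ need not be homotopic to $\psi_1$ over $k$.

For $A\in\Alg$, let $\Psi\colon LA\to LA\otimes LT$ be the $E_\infty$ map
adjoint to
\begin{equation}\label{eq.Psi}
  A\xrightarrow{\ \eta\ }LA\xrightarrow{\ \psi_2\ }LA\otimes T
  \xrightarrow{\ 1\otimes\eta\ }LA\otimes LT.
\end{equation}
Let $\cH_*$ be the quotient of $HS_*(T)$ by the ideal generated by
$\eta_*(\pi_{>0}T)$. Then $\cH_0=k$, and $\Psi$ induces a natural homomorphism
of graded algebras
\[
  \rho\colon HS_*(A)\longrightarrow HS_*(A)\otimes\cH_*
\]
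with $\rho(a)=a\otimes1$ for $a\in HS_0(A)$.

\begin{theorem}\label{thm.structure}
For $B\in\CAlg$, the map
$\rho^\flat=(\epsilon_*\otimes1)\rho\colon HS_*(B)\to\pi_*B\otimes\cH_*$ is a
near isomorphism in each degree.
\end{theorem}

\begin{proof}
Let $L_B$ be the analog of $L$ for $B$-algebras. Then $L_BE=B\otimes LB$ and
$L_BE'=B\otimes LT$. The map
$\Psi^\flat=(\epsilon\otimes1)\Psi\colon LB\to B\otimes LT$ is the restriction
of $L_B(j)$ to $LB$, since both are adjoint to $(1\otimes\eta)\psi_2$.

\emph{Step 1: $\Cot(j)$ and $\Cot(L_Bj)$ are near equivalences.}
The suspension of an augmented $B$-algebra $D$ is $B\otimes_DB$, and the
suspension of $B\otimes_\Sph B$ is $\THH(B)$. By~\eqref{eq.cofiber}, the
cofiber of $\Cot(j)$ is $\Cot\THH(B)$. This is negligible by
Proposition~\ref{prop.THH} and Lemma~\ref{lem.formal}(c).

Suspending~\eqref{eq.cofiber} gives
\[
  B\otimes_{E'}B\simeq(B\otimes_EB)\otimes_{\THH(B)}B.
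\]
So $B\otimes_EB\to B\otimes_{E'}B$ is a near equivalence, by
Proposition~\ref{prop.THH} and Lemma~\ref{lem.formal}(a). The functor
$\Cot\circ L_B$ on augmented $E_1$ $B$-algebras is left adjoint to the trivial
square-zero extension. Hence it is the base change to $B$ of the $E_1$
cotangent complex, which is the fiber of the multiplication
map~\cite[Thm.~7.3.5.1]{HA}. In other words, $\Cot L_BD$ is naturally the fiber
of $B\to B\otimes_DB$. Thus $\Cot(L_Bj)$ is a near equivalence.

\emph{Step 2: a pushout.}
The counits give a map
\[
  D:=E\otimes_{L_BE}L_BE'=B\otimes_{LB}(B\otimes LT)\longrightarrow E'.
\]
Both sides are augmented $B$-algebras whose $\pi_0$ is $\pi_0B$. Since $\Cot$
preserves pushouts, Step~1 shows that $\Cot D\to\Cot E'$ is a near equivalence.
By Lemma~\ref{lem.formal}(c), so is $D\to E'$.

\emph{Step 3: a map of $LB$-modules.}
Make $B\otimes LT$ an $LB$-module through $\Psi^\flat$. Let
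\[
  \phi\colon LB\otimes T\longrightarrow B\otimes LT
\]
be the $LB$-linear extension of $T\xrightarrow{\eta}LT\to B\otimes LT$. Base
change along $\epsilon$ gives a map $B\otimes T\to D$. Its composite with
$D\to E'$ is the equivalence~\eqref{eq.trivialization} for $\nu=2$, because
$\epsilon\eta=\mathrm{id}$. By Step~2, the base change of $\phi$ is a near
equivalence. By Lemma~\ref{lem.formal}(b), so is $\phi$.

\emph{Step 4: homotopy groups.}
We have obtained a $\pi_*T$-linear near isomorphism
\[
  HS_*(B)\otimes\pi_*T\longrightarrow\pi_*B\otimes HS_*(T),\qquad
  x\otimes\tau\longmapsto\Psi^\flat_*(x)\,\eta_*(\tau).
\]
Tensoring it over $\pi_*T$ with $k$, in the underived sense, gives
$\rho^\flat$. If $Z$ is its kernel or cokernel, then
$\mathrm{Tor}_i^{\pi_*T}(Z,k)$ is a subquotient of a sum of shifts of $Z$, and
so is negligible. The long exact sequences for Tor show that $\rho^\flat$ is a
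near isomorphism.
\end{proof}

\subsection{Multilinear Operations}

Fix a type $(n_1,\dots,n_r;m)$. Let $\cV_i$ be the graded vector space that has
$\cH_j$ in degree $n_i-j$, for $0\le j\le n_i$. For $x_i\in HS_{n_i}(A)$ write
$\rho(x_i)=\sum x_i'\otimes h_i$, so that the degree of $x_i'$ is the degree of
$h_i$ in $\cV_i$. A linear functional $\lambda$ on
$(\cV_1\otimes\dots\otimes\cV_r)_m$ defines a multilinear operation
\[
  \theta_\lambda(x_1,\dots,x_r)
  =\sum\lambda(h_1\otimes\dots\otimes h_r)\,x_1'\cdots x_r'.
\]

\begin{theorem}\label{thm.multilinear}
Over any field, $\lambda\mapsto\theta_\lambda$ is a bijection from the dual of
$(\cV_1\otimes\dots\otimes\cV_r)_m$ to the multilinear operations of type
$(n_1,\dots,n_r;m)$. In particular, for $0\le j\le n$ the linear operations
$HS_n\to HS_{n-j}$ form the dual of $\cH_j$, and no nonzero linear operation
raises the degree.
\end{theorem}

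\begin{proof}
By Corollary~\ref{cor.reduce}, Theorem~\ref{thm.structure} and
Lemma~\ref{lem.extend}, multilinear operations correspond to natural
multilinear maps
\[
  \prod_{i=1}^r\Bigl(\bigoplus_a\pi_aB\otimes(\cV_i)_a\Bigr)\longrightarrow\pi_mB.
\]
So it suffices to show that a natural multilinear map
$\pi_{a_1}B\times\dots\times\pi_{a_r}B\to\pi_mB$ is a scalar multiple of the
product if $m=\sum a_i$, and is zero otherwise.

By the Yoneda lemma, such a map is given by a class
$z\in\pi_m\E(y_1,\dots,y_r)$, where $y_i$ has degree $a_i$. The free algebra is
graded by weights $w\in\mathbb{N}^r$. Multiplying the part of weight $w$ by
$t^w$ defines an $E_\infty$ map
\[
  \E(y_1,\dots,y_r)\longrightarrow\E(y_1,\dots,y_r)\otimes k[t_1,\dots,t_r]
\]
that sends $y_i$ to $t_iy_i$. By multilinearity it sends $z$ to
$t_1\cdots t_rz$. So $z$ has weight $(1,\dots,1)$, and the part of this weight
is spanned by $y_1\cdots y_r$.
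\end{proof}

\begin{remark}
Since $\rho$ is a ring homomorphism, the linear operations satisfy a Cartan
formula, whose coefficients are the structure constants of $\cH_*$.
\end{remark}

\begin{remark}
Suppose that $A=k\otimes_\Sph A_0$ for an $E_1$ ring $A_0$, as is the case for
monoid algebras. A map of $k$-algebras out of $A$ is the same as a map of rings
out of $A_0$. We may therefore replace $\psi_2$ by $\psi_1$ in~\eqref{eq.Psi},
and so $\rho(x)=x\otimes1$. Thus the new operations obstruct the lifting of $A$
to $\Sph$. They vanish on group algebras and on polynomial algebras.
\end{remark}

\subsection{Arbitrary Operations}

Let $\theta$ be any operation of type $(n_1,\dots,n_r;m)$, and write
$\bx=(x_1,\dots,x_r)$. Let $A\langle t_1,\dots,t_d\rangle$ be obtained from $A$
by freely adjoining generators of degree zero. Then
\[
  HS_*(A\langle t_1,\dots,t_d\rangle)=HS_*(A)\otimes\pi_*\E(t_1,\dots,t_d),
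\]
and $\pi_0\E(t_1,\dots,t_d)=k[t_1,\dots,t_d]$. The \emph{component of weight
$d$} of $\theta$ is the operation $\theta^{(d)}$ whose value at $\bx$ is the
coefficient of $t^d$ in $\theta(t\bx)\in HS_m(A\langle t\rangle)$. Setting
$t=1$ gives
\begin{equation}\label{eq.sum}
  \theta(\bx)=\sum_{d\ge0}\theta^{(d)}(\bx),
\end{equation}
with finitely many nonzero terms for each $\bx$.

Put $\cV=\cV_1\oplus\dots\oplus\cV_r$, and let $S^d\cV$ be its graded symmetric
power. A functional $\lambda$ on $(S^d\cV)_m$ pulls back to
$(\cV^{\otimes d})_m$. It therefore defines a symmetric multilinear function
$\theta_\lambda(\bx^1,\dots,\bx^d)$ of $d$ tuples.

\begin{theorem}\label{thm.weights}
If $d!$ is invertible in $k$, then the operations that occur as components of
weight $d$ are exactly the maps $\bx\mapsto\theta_\lambda(\bx,\dots,\bx)$ with
$\lambda\in(S^d\cV)_m^*$, and $\lambda$ is unique.

Consequently, in characteristic zero the operations are exactly the sums
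$\sum_d\theta_{\lambda_d}(\bx,\dots,\bx)$ that are finite on each input. If all
$n_i$ are positive, the finiteness is automatic, and the operations form the
vector space $\prod_{d\ge0}(S^d\cV)_m^*$.
\end{theorem}

\begin{proof}
Let $\widetilde\theta(\bx^1,\dots,\bx^d)$ be the coefficient of
$t_1\cdots t_d$ in $\theta(t_1\bx^1+\dots+t_d\bx^d)$. It is natural and
symmetric. We use naturality of $\theta$ for three substitutions.
\begin{itemize}
\item For $a\in A$, the substitution $t_1\mapsto at_1$ preserves weights and
  multiplies the summand $HS_*(A)t_1\cdots t_d$ by $a$. So $\widetilde\theta$
  commutes with multiplication by $HS_0(A)$ in each variable.
\item Substituting $t_1$ for both $t'$ and $t''$ in
  $\theta(t'\bx'+t''\bx''+t_2\bx^2+\dots+t_d\bx^d)$ shows that
  $\widetilde\theta$ is additive in each variable.
\item Substituting $t_1+\dots+t_d$ for $t$ in $\theta(t\bx)$ gives
  $\widetilde\theta(\bx,\dots,\bx)=d!\,\theta^{(d)}(\bx)$.
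\end{itemize}
By Theorem~\ref{thm.multilinear}, $\widetilde\theta/d!=\theta_\lambda$ for a
unique functional $\lambda$ on $(\cV^{\otimes d})_m$. Symmetry of
$\widetilde\theta$ says that $\lambda$ factors through $S^d\cV$. Conversely,
the operation $\bx\mapsto\theta_\lambda(\bx,\dots,\bx)$ is its own component of
weight $d$, and the construction above recovers $d!\,\theta_\lambda$ from it.
This proves the first assertion. The second follows from~\eqref{eq.sum}.

For the last assertion, let $x\in HS_n(A)$ with $n>0$. We claim that the
components of $\rho(x)$ lying in $HS_0(A)$ are nilpotent. We may assume that
$A$ is finitely generated. By the Nullstellensatz it then suffices to show that
$HS_n(k')=0$ for finite field extensions $k'/k$. After extending scalars, $k'$
becomes a product of copies of the ground field. Localizing at the idempotents
reduces us to $HS_n(k)=0$, which proves the claim.

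Now $\theta_{\lambda_d}(\bx,\dots,\bx)$ is a combination of products of $d$ of
the finitely many components of the $\rho(x_i)$. At least $d-m$ of the factors
in each product have degree zero. So the products vanish for large $d$.
\end{proof}

\subsection{Computed Results}

\begin{proposition}\label{prop.H}
The algebra $\cH_*$ has the following description.
\begin{enumerate}
\item[(a)] If $k$ has characteristic zero and $\Omega=\Omega^1_{k/\Q}$, then
  $\cH_*$ is the exterior algebra on $\bigoplus_{i\ge2}S^i\Omega$, with
  $S^i\Omega$ in degree $2i-1$.
\item[(b)] If $k$ is perfect of characteristic $p$, then
  $\cH_*=H_*(\Omega^\infty S^\infty(S^2);k)/(\sigma)$, where $\sigma$ is the
  fundamental class. Its first nonzero class of positive degree is
  $\beta Q^2\sigma$, or $Q^3\sigma$ if $p=2$, in degree $4p-3$.
\item[(c)] If $k$ is any field of characteristic $p$, then $\cH_*$ contains the
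  algebra $H_*(\Omega^\infty S^\infty(S^2);k)/(\sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By the Hochschild--Kostant--Rosenberg theorem, $\pi_*T$ is the exterior
algebra on $\Omega$ in degree one. This is free graded commutative, so $T$ is
formal. Its Koszul resolution is the tensor algebra on
$\bigoplus_{i\ge1}S^i\Omega$, with $S^i\Omega$ in degree $2i-1$, and the
differential is a sum of graded commutators. In characteristic zero, $L$ is
computed by abelianizing a resolution, as in~\cite{BR1}. So $HS_*(T)$ is the
exterior algebra on these generators, and the image of $\eta_*$ is generated by
$S^1\Omega$.

(b) B\"okstedt's theorem gives $\pi_*T=k[\sigma]$ with $\sigma$ of degree $2$
(see~\cite{HM} for perfect fields). Thus $T$ is the free $E_1$ algebra on
$\sigma$, and $LT=\E(\sigma)$. The ring $\pi_*\E(\sigma)$ is
$H_*(\Omega^\infty S^\infty(S^2);k)$. It is free graded commutative on $\sigma$
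and the admissible iterated Dyer--Lashof operations on $\sigma$ of large enough
excess~\cite[I.4]{CLM}. The first of these is the stated class.

(c) The class $\sigma\in\THH_2(\F_p)$ and the $k$-algebra map
$T\to\THH(\bar k)$ give homomorphisms
\[
  \pi_*\E(\sigma)/(\sigma)\longrightarrow\cH_*\longrightarrow\cH_*(\bar k),
\]
where $\cH_*(\bar k)$ is formed over the algebraic closure $\bar k$. By (b),
the composite is extension of scalars to $\bar k$, and so is injective.
\end{proof}

\begin{theorem}\label{thm.dichotomy}
Every operation on the symmetric homology of $k$-algebras is a power operation
if and only if $k$ is algebraic over $\Q$. Over every other field there are,
for infinitely many $j>0$, nonzero linear operations $HS_n\to HS_{n-j}$ for all
$n\ge j$. None of these is a power operation.
\end{theorem}

\begin{proof}
Suppose $k$ is algebraic over $\Q$. Then $\cH_*=k$ by
Proposition~\ref{prop.H}. By Theorem~\ref{thm.weights}, each $\theta^{(d)}$ is
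a homogeneous polynomial in $x_1,\dots,x_r$. Evaluate~\eqref{eq.sum} on the
generators of an algebra $A$ with $LA\simeq\E(x_1,\dots,x_r)$. This shows that
only finitely many of these polynomials are nonzero, so $\theta$ is a power
operation.

For any other field, Proposition~\ref{prop.H} shows that $\cH_j\ne0$ for
infinitely many $j>0$, and Theorem~\ref{thm.multilinear} supplies the
operations. A power operation $HS_n\to HS_m$ with $m<n$ is constant, because
$\E(x)$ agrees with $k$ in degrees below that of $x$. A nonzero linear
operation is not constant.
\end{proof}

The table shows the first linear operation that lowers the degree, for several
ground fields.

\begin{center}
\begin{tabular}{l|l|l}
  $k$ & Lowest part of $\cH_{>0}$ & First new linear operation\\
  \hline
  $\Q$, $\overline{\Q}$, number fields & $0$ & none\\
  $\Q(z)$, $\mathbb{R}$, $\mathbb{C}$ & $S^2\Omega^1_{k/\Q}$ & $HS_3\to HS_0$\\
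  \hline
  $\F_2$ & $Q^3\sigma$ & $HS_5\to HS_0$\\
  $\F_p$, $p$ odd & $\beta Q^2\sigma$ & $HS_{4p-3}\to HS_0$\\
  \hline
\end{tabular}
\end{center}

\begin{remark}
In characteristic $p$, the components of weight at least $p$ include the
Dyer--Lashof operations and their composites with the $\theta_\lambda$. Our
method does not classify these components: a test controls multiplication by
$t$, but not by $t^p$. We do not know whether the power operations and the
$\theta_\lambda$ together generate all operations over $\F_p$.
\end{remark}

\end{document}
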